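# Machine Learning in Two-Way Clustered Panels: I.I.D. Guarantees at the Full Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a panel with $N$ units, $T$ periods and two-way cluster dependence, machine learning methods are usually analyzed one at a time, with $N\wedge T$ as the effective sample size. This paper gives a reduction that applies to every algorithm. Given the cluster effects, the law of a random subsample of the cells is bounded pointwise by an explicit multiple of an i.i.d. law. Three results follow when a single observation carries bounded information about its clusters. First, any learner with an i.i.d. oracle inequality keeps its rate at sample size $NT$, up to an added squared error of order $1/(N\wedge T)$, and ordinary cross-validation is valid. The added term is minimax optimal. Second, for $N\asymp T$, a flexible learner with i.i.d. rate $o((NT)^{-1/4})$ is asymptotically Gaussian as a function, without debiasing. Third, double machine learning with ordinary random folds needs only the rate $o((NT)^{-1/8})$. Up to logarithms, this raises the admissible sparsity from $N^{1/2}$ to $N^{3/2}$.

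*Keywords:* two-way cluster dependence, correlated time effects, LASSO, cross-validation, double/debiased machine learning, permutation mixtures.
*JEL Classification:* C14, C23, C55.

## 1. Introduction

Empirical work with panel data increasingly controls for covariates through LASSO, neural networks or ensembles. It also commonly allows dependence between observations that share a unit or a period. A leading case is the partial linear model

$$Y_{it}=D_{it}\theta_0+g_0(X_{it})+U_{it},\qquad i\le N,\ t\le T, \tag{1.1}$$

with $g_0$ unknown. Combining the two practices raises three difficulties.

- **Rates.** The available theory takes $N\wedge T$ as the sample size. For an $s$-sparse regression on $p$ terms, the two-way cluster-LASSO of Chen (2025) has squared error of order $s\log p/(N\wedge T)$; see also Chiang, Kato and Sasaki (2023). Each further learner needs its own proof.
- **Tuning.** Cross-validation is justified for i.i.d. data (van der Vaart et al., 2006; Chetverikov et al., 2021). Chen (2025) lists its validity under two-way dependence as open.
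- **Inference.** Double/debiased machine learning (DML; Chernozhukov et al., 2018) has been extended using folds that separate units and periods (Chiang et al., 2022; Chen, 2025), and without folds under entropy conditions (Chen and Chiang, 2026). The first step must converge faster than $(N\wedge T)^{-1/4}$. With the rate above, this means $s\log p=o(\sqrt{N\wedge T})$.

I address the three together. Given the unit and time effects, the cells are independent but not identically distributed. Let $\bar P$ be the average of their laws. Theorem 2.1 shows that a random subsample of the cells is dominated by an i.i.d. sample from $\bar P$, even when the subsample is a fixed fraction of the panel. Whatever is unlikely for an algorithm under i.i.d. sampling from $\bar P$ is therefore unlikely in the panel. What remains is the distance between $\bar P$ and the population law $P$, which does not involve the algorithm.

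Both steps are governed by an overlap constant $\kappa$, roughly the number of cluster types that one observation can tell apart. It is bounded when a few covariates with idiosyncratic variation enter an unknown function, however large the dictionary used to approximate that function. It is infinite when the covariates reveal the unit. Theorem 3.2 shows that every estimator must pay for a large $\kappa$. Table 1 summarizes the gains when $\kappa$ is bounded.

**Table 1.** Sparse regression with $N\asymp T$.

| | Chen (2025), overlap not required | This paper, bounded $\kappa$ |
|---|---|---|
| Learner | Two-way cluster-LASSO | Any with an i.i.d. oracle inequality |
| Squared error | $s\log p/N$ | $s\log p/N^2+1/N$ |
| Cross-validation | Open | Valid with ordinary folds |
| Gaussian limit without debiasing | Not obtained | $s\log p=o(N)$ |
| Root-$N$ inference by DML | $s\log p=o(N^{1/2})$ | $s\log p=o(N^{3/2})$ |

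The closest probabilistic result is due to Han and Niles-Weed (2024). They bound the $\chi^2$ divergence between a shuffled independent sample and its i.i.d. counterpart, uniformly in the sample size, in the tradition of Diaconis and Freedman (1980). Under bounded overlap their bounds can also be used to transfer events of small probability. Theorem 2.1 is a pointwise bound on the likelihood ratio. Its proof adapts the random-order entropy argument for permanents of Radhakrishnan (1997); see also Cuckler and Kahn (2009) and Anari and Rezaei (2019).

That clustering can give an irregular estimator a Gaussian limit is known for kernel density estimators (Graham et al., 2024; Cattaneo et al., 2024). Chiang and Rafi (2026) study the maximum score estimator under multiway dependence. Section 4 obtains a Gaussian limit for arbitrary algorithms from their i.i.d. accuracy alone. Balkus et al. (2026) argue that cross-fitting folds may ignore correlation between observations. Section 5 uses such folds and also supplies the first-step rates.

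Section 2 presents the reduction. Section 3 gives rates and treats cross-validation. Sections 4 and 5 develop inference without and with debiasing. Section 6 concludes, and the Appendix contains the proofs.

### Notation

Let $n=NT$, and let $\mathbb E_{NT}$ denote the average over cells. For a law $Q$, the $L^2(Q)$ norm is $\|\cdot\|_Q$ and the $m$-fold product is $Q^m$. I write $\chi^2(Q\|P)=\|dQ/dP-1\|_P^2$, and KL for Kullback–Leibler divergence. Laws may depend on $(N,T)$ unless stated otherwise. The constant $C$ does not depend on $(N,T)$ and may change between lines.

## 2. From Clustered Panels to I.I.D. Samples

I use the sampling model of Chiang, Hansen and Sasaki (2024) and Chen (2025).

**Assumption AHK (Component Structure).** The observation $W_{it}=F(\alpha_i,\gamma_t,\varepsilon_{it})$ takes values in a standard Borel space. The sequences $(\alpha_i)$, $(\gamma_t)$ and $(\varepsilon_{it})$ are mutually independent. The first and third are i.i.d. The second is strictly stationary, with $\beta$-mixing coefficients $\beta(l)\le c_1e^{-c_2l}$ for fixed $c_1,c_2>0$.

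Let $P$ be the law of $W_{it}$. Let $P_{it}$, $P_{i\cdot}$ and $P_{\cdot t}$ be its conditional laws given $(\alpha_i,\gamma_t)$, $\alpha_i$ and $\gamma_t$. Put $\bar P=\mathbb E_{NT}P_{it}$. Let $\mathcal Q$ be the set of finite mixtures of the possible laws $P_{it}$, so that $\bar P\in\mathcal Q$.

**Assumption OV (Overlap of Clusters).** There are numbers $\kappa_\alpha,\kappa_\gamma,\kappa$ such that, for all values of the effects,

$$1+\chi^2(P_{i\cdot}\|P)\le\kappa_\alpha,\qquad 1+\chi^2(P_{\cdot t}\|P)\le\kappa_\gamma,$$
$$1+\chi^2(P_{it}\|P)\le\kappa,\qquad 1+\mathbb E_{NT}\,\chi^2(P_{it}\|\bar P)\le\kappa .$$

By convexity one may take $\kappa_\alpha,\kappa_\gamma\le\kappa$. Each of the following conditions is sufficient.

1. $P_{it}\le\kappa P$. This covers variables on a compact set whose conditional densities are bounded above and whose marginal density is bounded below. With $r_{it}=dP_{it}/dP$, the last quantity in OV equals $\int\mathbb E_{NT}[r_{it}^2]/\mathbb E_{NT}[r_{it}]\,dP\le\kappa$.
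2. $1+\chi^2(Q\|Q')\le\kappa$ for any two possible laws $Q,Q'$ of a cell, by convexity. This covers conditionally Gaussian covariates of any dimension whose mean depends on the effects. Then $\log\kappa$ is the squared Mahalanobis diameter of the set of means.

For regression, overlap is in effect a condition on the covariates alone. If $|Y|\le1/2$, replace $Y$ by a random sign with conditional mean $Y$. The regression function is unchanged, and both signs have conditional probability in $[1/4,3/4]$. The constants for the pair are thus at most three times those for $X$, however strongly the errors are clustered.

The main tool does not use the panel structure.

**Theorem 2.1 (Domination by an I.I.D. Law).** *Let $P_1,\dots,P_n$ be any laws with average $\bar P$, and put*

$$\chi(w)=\frac1n\sum_{u=1}^n\Big(\frac{dP_u}{d\bar P}(w)-1\Big)^2,\qquad \bar\chi=\int\chi\,d\bar P=\frac1n\sum_{u=1}^n\chi^2(P_u\|\bar P).$$

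*Draw $W_u\sim P_u$ independently. Let $\mathbb P_m$ be the law of $m$ of these variables, sampled at random without replacement and listed in the order drawn. For each $\rho\in(0,1)$ there is a constant $C_\rho$ such that, whenever $n\ge C_\rho$ and $m\le\rho n$,*

$$\frac{d\mathbb P_m}{d\bar P^m}(w_1,\dots,w_m)\le\exp\Big\{\frac{C_\rho}{n}\sum_{j=1}^m\chi(w_j)\Big\}. \tag{2.1}$$

*Consequently, for every event $E$ and every $x>0$,*

$$\mathbb P_m(E)\le e^{C_\rho x}\,\bar P^m(E)+\frac{m\bar\chi}{nx}. \tag{2.2}$$

From now on, a *subsample* consists of $m\le\rho NT$ cells drawn in this way, with $\rho$ fixed and the labels $(i,t)$ removed. Conditional on the effects, (2.2) applies with $\bar\chi\le\kappa$. The event $E$ may depend on the effects and on an independent random seed.

**Remark 2.1 (Sharpness and the Full Sample).** Suppose the cells form $k$ equal classes, with one law per class and disjoint supports. Then $\chi\equiv k-1$. By Stirling's formula, the likelihood ratio at a balanced sample tends to $(1-\rho)^{-(k-1)/2}$ as $m/n\to\rho$. So the exponent in (2.1) has the right order, and $\rho=1$ cannot be allowed in general. The full sample is allowed if $P_u\ge\epsilon\bar P$ for all $u$ and a fixed $\epsilon>0$. In that case (2.2) holds for $m=n$, with a constant depending on $\epsilon$ and an added term $e^{-\epsilon^2n/2}$.

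The cost of replacing $P$ by $\bar P$ is measured by

$$\Delta=\frac{\kappa_\alpha}N+\frac{\kappa_\gamma}T+\frac\kappa{NT}.$$

**Lemma 2.1.** *Under Assumptions AHK and OV, $\mathrm E\,\chi^2(\bar P\|P)\le C\Delta$.*

## 3. Rates of Convergence and Cross-Validation

Let $W=(X,Y)$ with $|Y|\le1$. Write $g_Q$ for the regression function under $Q$, and put $g_0=g_P$ and $V=Y-g_0(X)$. A *learner* is any measurable rule, possibly randomized, that maps $m$ observations to a function $\hat g$ with values in $[-1,1]$. For a class $\mathcal G_m$ of such functions, let

$$b_Q=\inf_{g\in\mathcal G_m}\|g-g_Q\|_Q .$$

**Assumption LRN (I.I.D. Oracle Inequality).** For some class $\mathcal G_m$ and some $\epsilon_m^2\ge1/m$, one of the following holds.

(a) The bound $\|\hat g-g_Q\|_Q^2=O_P(b_Q^2+\epsilon_m^2)$ holds under $Q^m$, uniformly over $Q\in\mathcal Q$.

(b) For a constant $C_0\ge1$, all $Q\in\mathcal Q$ and all $y>0$,
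$$Q^m\big\{\|\hat g-g_Q\|_Q^2>C_0(b_Q^2+\epsilon_m^2+y/m)\big\}\le C_0e^{-y}.$$

The assumption concerns i.i.d. data only. The term $b_Q$ is needed because $g_{\bar P}$ need not be sparse or smooth when $g_0$ is. Three standard examples follow.

1. Least squares over a finite class satisfies (b) with $\epsilon_m^2=\log(4|\mathcal G_m|)/m$; see (A.4).
2. Least squares over a class with VC-subgraph dimension $v$ has expected squared error at most $2b_Q^2+Cv\log m/m$ (Györfi et al., 2002, Theorem 11.5). This gives (a) for neural networks and trees fitted by least squares.
3. Let $f=(f_1,\dots,f_p)'$ with $|f_j|\le1$ and $p\to\infty$. Suppose the eigenvalues of $\mathrm E[ff'\mid\alpha_i,\gamma_t]$ are at least $\phi>0$. Consider the LASSO constrained to $\|f'\zeta\|_\infty\le1$, with penalty $\lambda=C\sqrt{\log(2p)/m}$. It satisfies (a) with $\epsilon_m^2=s\log(2p)/m$, where $\mathcal G_m$ consists of the feasible $s$-sparse combinations (Lemma A.3).

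**Theorem 3.1 (Transfer of Rates).** *Let Assumptions AHK and OV hold, and train the learner on a subsample. If LRN(b) holds, or if LRN(a) holds and $\kappa m/n=O(1)$, then*

$$\|\hat g-g_0\|_P^2=O_P\big(b_P^2+\epsilon_m^2+\Delta\big).$$

For bounded $\kappa$, $m\asymp NT$ and $s$-sparse $g_0$, the LASSO with its i.i.d. penalty therefore has squared error

$$O_P\Big(\frac{s\log p}{NT}+\frac1{N\wedge T}\Big).$$

The slow rate in Chen (2025) is stated for designs in which every score $f_jV$ has a nondegenerate cluster component. Under OV, and with a bounded Gram matrix, Bessel's inequality shows that the variances of these components sum to $O(\kappa_\alpha+\kappa_\gamma)$. The two results thus describe different designs.

Next, split the subsample into $K$ equal folds without regard to clusters, with $K$ fixed. Let $\hat g_{jk}$ be the fit of candidate learner $j\le M$ with fold $k$ left out. Let $\hat j$ minimize the total squared validation error, and put $\hat g_{\rm CV}=K^{-1}\sum_k\hat g_{\hat jk}$.

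**Corollary 3.1 (Ordinary Cross-Validation).** *Under Assumptions AHK and OV, and for arbitrary candidate learners,*

$$\|\hat g_{\rm CV}-g_0\|_P\le\sqrt3\,\min_{j\le M}\Big(\frac1K\sum_k\|\hat g_{jk}-g_0\|_P^2\Big)^{1/2}+O_P\Big(\sqrt{\frac{\log(2M)}m+\Delta}\Big).$$

Neither term in the rate of Theorem 3.1 can be removed. Let $\mathcal P(\kappa)$ be the set of panels such that:

- AHK holds, and OV holds with $\kappa_\alpha=\kappa_\gamma=\kappa$;
- $X$ is uniform on $[0,1]^d$ and $|Y|\le1$;
- $g_0$ lies in the unit Hölder ball of order $\nu$.

**Theorem 3.2 (Minimax Rate).** *Let $3\le\kappa\le(N\wedge T)^{d/(2\nu+d)}$, and put*

$$\mathcal R=(NT)^{-2\nu/(2\nu+d)}+\frac\kappa{N\wedge T}.$$

*An i.i.d. learner trained on half of the cells has $\|\hat g-g_0\|_P^2=O_P(\mathcal R)$ uniformly over $\mathcal P(\kappa)$. For every estimator, including those that use the labels, some panel in $\mathcal P(\kappa)$ has $\|\hat g-g_0\|_P^2\ge\mathcal R/C$ with probability at least $1/8$.*

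At the largest $\kappa$ in this range, $\mathcal R$ is of the order of the i.i.d. rate for $N\wedge T$ observations. This matches the finding of Graham et al. (2021) for dyadic regression on unit-level covariates.

## 4. Inference without Debiasing

In this section the law of the array is fixed, OV holds with the same constants for every panel size, and $N/T\to c\in(0,\infty)$. The distance from $\bar P$ to $P$ is then $O_P(N^{-1/2})$, and $N^{-1/2}\asymp n^{-1/4}$. An algorithm that is more accurate than this on i.i.d. data has an error dominated by $\bar P-P$, which is an average of cluster effects.

For $\varphi\in L^2(P)$, define the two-way variance

$$\sigma^2(\varphi)=\mathrm{Var}\big(\mathrm E[\varphi(W_{11})\mid\alpha_1]\big)+c\sum_{l=-\infty}^\infty\mathrm{Cov}\big(\mathrm E[\varphi(W_{11})\mid\gamma_1],\ \mathrm E[\varphi(W_{1,1+l})\mid\gamma_{1+l}]\big).$$

Let $\mathbb H$ be the centered Gaussian element of $L^2(P)$ with $\mathrm{Var}\langle\mathbb H,\varphi\rangle=\sigma^2(\varphi)$. It exists by Lemma A.1. Let $S$ be any statistic of $m=m_N$ observations, with values in a separable Hilbert space $\mathbb B$.

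**Assumption LA (Local I.I.D. Accuracy).** There are $\vartheta_0\in\mathbb B$ and a continuous linear map $\dot\vartheta:L^2(P)\to\mathbb B$ with the following property. Along any subsequence, if $Q_N\in\mathcal Q$ and $h_N=\sqrt N(dQ_N/dP-1)\to h$ in $L^2(P)$, then $\sqrt N(S-\vartheta_0)\to\dot\vartheta h$ in $Q_N^m$-probability.

For $m\asymp NT$, this holds whenever $S$ estimates a Hadamard differentiable parameter with i.i.d. error $o_P(m^{-1/4})$, uniformly near $P$. No i.i.d. limit distribution is needed.

Fix $q\ge1$ and suppose that it divides $N$ and $T$. Split the units into $q$ equal groups and the periods into $q$ equal consecutive segments. Block $j$ pairs group $j$ with segment $j$. Let $S^{(j)}$ be $S$ computed on a subsample of $m\le\rho NT/q^2$ cells from block $j$. The case $q=1$ uses the whole panel as one block.

**Theorem 4.1 (Gaussian Limit).** *Under Assumptions AHK, OV and LA,*

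$$\sqrt N\,\big(S^{(j)}-\vartheta_0\big)_{j\le q}\ \Rightarrow\ \sqrt q\,(\mathbb G_1,\dots,\mathbb G_q),$$

*where the $\mathbb G_j$ are independent copies of $\mathbb G=\dot\vartheta\,\mathbb H$.*

**Theorem 4.2 (Regression Learners).** *Suppose a learner satisfies Assumption LRN with $\epsilon_m^2=o(1/N)$. Suppose also that*

$$\inf_{g\in\mathcal G_m}\big\|g-g_0-k/\sqrt N\big\|_P=o(N^{-1/2})\quad\text{for all $k$ in a dense subset of }L^2(P_X). \tag{4.1}$$

*Then $S=\hat g$ satisfies Assumption LA with $\mathbb B=L^2(P_X)$, $\vartheta_0=g_0$ and $\dot\vartheta h=\mathrm E[Vh\mid X]$. In particular, under AHK and OV, a learner trained on a subsample satisfies*

$$\sqrt N(\hat g-g_0)\Rightarrow\mathbb G\ \text{ in }L^2(P_X),\qquad \mathrm{Var}\langle\mathbb G,k\rangle=\sigma^2\big(k(X)V\big).$$

The limit is the same for all such learners. The plug-in estimator $\langle\hat g,k\rangle$ has the variance associated with the debiased score $k(X)V$, although it is not debiased.

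Condition (4.1) asks the class to be flexible near $g_0$. With $m\asymp NT$, the theorem applies in the following cases, among others.

- $\mathcal G_m$ is a net of a Hölder ball of order $\nu>d/2$, the function $g_0$ is interior to the ball, and $\|g_0\|_\infty<1$.
- The learner is the LASSO of Section 3, with nested dictionaries of dense span, $s\to\infty$ and $s\log p=o(N)$. Here $g_0$ must lie within $o(N^{-1/2})$ of an $s/2$-sparse combination whose supremum norm stays below a constant less than one.

The blocks give confidence sets that need no bandwidth and no influence function. Part (i) below uses the group $t$-statistic of Ibragimov and Müller (2010). Let $\bar S$ be the mean of the $S^{(j)}$. Take $q-1$ orthogonal vectors $(c_{j1},\dots,c_{jq})$, each with sum zero and squared length $q$, and put $\Gamma_j=q^{-1}\sum_lc_{jl}S^{(l)}$.

**Corollary 4.1 (Confidence Sets).** *Let $q\ge2$ in Theorem 4.1. Then $\sqrt N(\bar S-\vartheta_0)\Rightarrow\mathbb G$, and the following hold.*

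*(i) Let $\Phi:\mathbb B\to\mathbb R$ be Hadamard differentiable at $\vartheta_0$, with $\mathrm{Var}\,\Phi'(\mathbb G)>0$. The one-sample $t$-statistic of $\Phi(S^{(1)}),\dots,\Phi(S^{(q)})$, centered at $\Phi(\vartheta_0)$, converges to Student's law with $q-1$ degrees of freedom.*

*(ii) Let $|\cdot|_*$ be a continuous Hilbert seminorm with $\mathrm E|\mathbb G|_*^2>0$. Then*
$$\Pr\big\{|\bar S-\vartheta_0|_*\le\max_j|\Gamma_j|_*\big\}\to1-1/q .$$

With $q=20$, part (ii) gives an asymptotically exact 95% confidence ball for the regression function, of radius $O_P(N^{-1/2})$.

## 5. Partial Linear Model with Ordinary Cross-Fitting

An orthogonal score lowers the required rate further. Consider (1.1) with an instrument $Z$, possibly equal to $D$. Assume that $\mathrm E[U\mid X]=0$, $\mathrm E[ZU]=0$ and $|Y|,|D|,|Z|\le1$. Let $\eta_Y,\eta_D,\eta_Z$ be the regressions of $Y,D,Z$ on $X$. The score is

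$$\psi(W;\theta,\eta)=\{Z-\eta_Z(X)\}\big[Y-\eta_Y(X)-\theta\{D-\eta_D(X)\}\big].$$

Write $\psi_0$ for its value at the true parameters. Assume that $J=\mathrm E[(Z-\eta_Z)(D-\eta_D)]$ is bounded away from zero in absolute value.

Partition the cells at random into $K\ge2$ equal folds, with $K$ fixed. For each fold, fit the three regressions on the remaining cells, listed in random order. Let $\hat\theta$ solve the pooled moment equation, and let $\hat\psi_{it}$ be the fitted scores. This is the i.i.d. DML estimator. Only its standard error changes, through the Driscoll–Kraay–Arellano form of Chen and Vogelsang (2024):

$$\hat\Omega(v)=\frac1{NT^2}\Big\{\sum_i\Big(\sum_tv_{it}\Big)^2+\sum_{t,t'}\Big(1-\frac{|t-t'|}B\Big)_+\Big(\sum_iv_{it}\Big)\Big(\sum_iv_{it'}\Big)\Big\}.$$

**Theorem 5.1.** *Let Assumptions AHK and OV hold for $W=(Y,D,Z,X)$. Suppose the three learners meet the conditions of Theorem 3.1, and let $\delta^2\to0$ be the largest of their rates $b_P^2+\epsilon_m^2+\Delta$. Then*

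$$\hat\theta-\theta_0=J^{-1}\,\mathbb E_{NT}[\psi_0]+O_P(\delta^2).$$

*Suppose in addition that $N/T\to c\in(0,\infty)$, that $\delta^2=o(N^{-1/2})$, and that the integer bandwidth satisfies $B=O(\sqrt N)$. Then*

$$\hat\Omega(\hat\psi)^{1/2}-\hat\Omega(\psi_0)^{1/2}=o_P(1).$$

*In the fixed-law setting of Section 4 it also follows that $\sqrt N(\hat\theta-\theta_0)\Rightarrow\mathcal N(0,\sigma^2(\psi_0)/J^2)$.*

The estimator and its standard error thus agree to order $o_P(N^{-1/2})$ with those of an oracle that knows the three regressions. The rate requirement is that $b_P$ and $\epsilon_m$ be $o((NT)^{-1/8})$, together with $\Delta=o(N^{-1/2})$. For the LASSO with bounded $\kappa$ and negligible approximation error, this is $s\log p=o(N^{3/2})$. For Hölder functions it is $\nu>d/6$, whereas rates based on $N$ observations require $\nu>d/2$.

**Remark 5.1 (Unobserved Heterogeneity).** Chen (2025) notes that Mundlak averages create dependence across folds. Splitting by cells avoids this. Use a random half of the cells to assign units to $k_1$ groups and periods to $k_2$ groups, by any method. Given the effects and that half, the remaining observations are independent, with the group labels attached. If $P_{it}\le\kappa P$, their densities satisfy $1+\bar\chi\le\int\max_up_u\le\kappa k_1k_2$. Theorem 2.1 therefore applies to learners that interact the estimated groups with $X$. Whether the groups approximate the heterogeneity well is a separate question.

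## 6. Conclusion and Discussion

When clusters overlap, a two-way clustered panel behaves like an i.i.d. sample of size proportional to $NT$, drawn from a law at distance $O_P((N\wedge T)^{-1/2})$ from the population. Learners, penalties and folds designed for i.i.d. data can then be used unchanged. Clustering needs attention only when the uncertainty is measured.

The results have limits. Overlap fails for continuous covariates that are constant within a unit or a period, including raw Mundlak averages, unless they are first binned. The constant $\kappa$ is also very large when each of many covariates has its own cluster effect, as in the simulations of Chen (2025). In such designs $g_{\bar P}$ contains the error components of the sampled clusters, ordinary cross-validation can reward fitting them, and cluster-based methods remain appropriate. The regression results assume bounded responses, and the confidence sets assume a nondegenerate limit. Convergence in $L^2$ does not cover the value of $g_0$ at a point. I have not studied finite-sample performance.

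## References

Anari, N., Rezaei, A. (2019). A tight analysis of Bethe approximation for permanent. *Proceedings of FOCS*.

Balkus, S. V., Laith, H., Hejazi, N. S. (2026). On the use of cross-fitting in causal machine learning with correlated units. arXiv:2601.10899.

Cattaneo, M. D., Feng, Y., Underwood, W. G. (2024). Uniform inference for kernel density estimators with dyadic data. *Journal of the American Statistical Association*.

Chen, K. (2025). Inference in high-dimensional panel models: Two-way dependence and unobserved heterogeneity. arXiv:2504.18772.

Chen, K., Chiang, H. D. (2026). Cross-fitting-free debiased machine learning with multiway dependence. arXiv:2602.11333.

Chen, K., Vogelsang, T. J. (2024). Fixed-b asymptotics for panel models with two-way clustering. *Journal of Econometrics* 244.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

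Chetverikov, D., Liao, Z., Chernozhukov, V. (2021). On cross-validated Lasso in high dimensions. *Annals of Statistics* 49.

Chiang, H. D., Hansen, B. E., Sasaki, Y. (2024). Standard errors for two-way clustering with serially correlated time effects. *Review of Economics and Statistics*.

Chiang, H. D., Kato, K., Ma, Y., Sasaki, Y. (2022). Multiway cluster robust double/debiased machine learning. *Journal of Business & Economic Statistics* 40.

Chiang, H. D., Kato, K., Sasaki, Y. (2023). Inference for high-dimensional exchangeable arrays. *Journal of the American Statistical Association*.

Chiang, H. D., Rafi, A. (2026). Maximum score and non-smooth M-estimators with multiway dependence. arXiv:2604.10232.

Cuckler, B., Kahn, J. (2009). Entropy bounds for perfect matchings and Hamiltonian cycles. *Combinatorica* 29.

Diaconis, P., Freedman, D. (1980). Finite exchangeable sequences. *Annals of Probability* 8.

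Graham, B. S., Niu, F., Powell, J. L. (2021). Minimax risk and uniform convergence rates for nonparametric dyadic regression. NBER working paper.

Graham, B. S., Niu, F., Powell, J. L. (2024). Kernel density estimation for undirected dyadic data. *Journal of Econometrics*.

Györfi, L., Kohler, M., Krzyżak, A., Walk, H. (2002). *A Distribution-Free Theory of Nonparametric Regression*. Springer.

Han, Y., Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

Ibragimov, I. A. (1962). Some limit theorems for stationary processes. *Theory of Probability and Its Applications* 7.

Ibragimov, R., Müller, U. K. (2010). t-statistic based correlation and heterogeneity robust inference. *Journal of Business & Economic Statistics* 28.

Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. *Journal of Combinatorial Theory, Series A* 77.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

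van de Geer, S. (2008). High-dimensional generalized linear models and the Lasso. *Annals of Statistics* 36.

van der Vaart, A. W., Dudoit, S., van der Laan, M. J. (2006). Oracle inequalities for multi-fold cross validation. *Statistics & Decisions* 24.

## Appendix

### A.1 Proofs for Section 2

**Proof of Theorem 2.1.** Fix $w_1,\dots,w_m$. Define probability vectors on $\{1,\dots,n\}$ by $\pi_j(u)=n^{-1}(dP_u/d\bar P)(w_j)$, and let $\pi_0$ be the uniform vector. In Euclidean norm,

$$|\pi_j-\pi_0|^2=\chi(w_j)/n .$$

Let $\Lambda$ be the probability that independent labels $I_j\sim\pi_j$, $j\le m$, are all distinct. Put $\Lambda_0=\prod_{k=0}^{m-1}(1-k/n)$. Summing over ordered samples of cells shows that the likelihood ratio in (2.1) equals $\Lambda/\Lambda_0$. We may assume $m\ge2$ and $\Lambda>0$.

*Step 1: an entropy bound.* Let $\mu$ be the law of $(I_1,\dots,I_m)$ conditioned on being distinct, with marginals $\mu_j$. On its support, $\mu(i)=\Lambda^{-1}\prod_j\pi_j(i_j)$.

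Given an ordering $\tau$ of $\{1,\dots,m\}$, draw labels one at a time. The label of $\tau(k)$ is drawn from $\mu_{\tau(k)}$ conditioned on the labels not yet used. A point $i$ in the support of $\mu$ then receives probability

$$\tilde\mu_\tau(i)=\prod_{k=1}^m\frac{\mu_{\tau(k)}(i_{\tau(k)})}{F_k},\qquad F_k=1-\sum_{l<k}\mu_{\tau(k)}(i_{\tau(l)})>0 .$$

These probabilities sum to at most one, so $\mathrm E_\mu\log(\mu/\tilde\mu_\tau)\ge0$. Rearranging gives

$$\log\Lambda\le-\sum_j\mathrm{KL}(\mu_j\|\pi_j)+\sum_k\mathrm E_\mu\log F_k. \tag{A.1}$$

*Step 2: a random ordering.* Take $\tau$ uniform and independent of the labels. Since $\mathrm E_\mu\,\mu_j(I_l)=\langle\mu_j,\mu_l\rangle$,

$$\mathrm EF_k=1-\frac{k-1}{m(m-1)}\sum_{j\ne l}\langle\mu_j,\mu_l\rangle .$$

Put $e_j=\mu_j-\pi_0$ and $\Sigma=\sum_j|e_j|^2$. We have $\langle\mu_j,\mu_l\rangle=1/n+\langle e_j,e_l\rangle$, and

$$\sum_{j\ne l}\langle e_j,e_l\rangle=\Big|\sum_je_j\Big|^2-\Sigma\ge-\Sigma .$$

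Jensen's inequality and $1-(k-1)/n\ge1-\rho$ now give

$$\mathrm E\log F_k\le\log\Big(1-\frac{k-1}n\Big)+\frac{(k-1)\Sigma}{m(m-1)(1-\rho)} .$$

Sum over $k$ and use (A.1). With $A=1/(1-\rho)$,

$$\log\frac\Lambda{\Lambda_0}\le\sum_j\Big\{\frac A2|\mu_j-\pi_0|^2-\mathrm{KL}(\mu_j\|\pi_j)\Big\}. \tag{A.2}$$

*Step 3: removing $\mu_j$.* Let $y_0=e^{-A-1}/(2A)$ and $\ell(x,y)=x\log(x/y)-x+y$. I claim that

$$\ell(x,y)\ge A(x-y)^2\qquad\text{for }0\le x\le1,\ 0<y\le y_0 .$$

If $x\le1/(2A)$, Taylor's formula gives $\ell\ge(x-y)^2/(2\max(x,y))\ge A(x-y)^2$. If $x>1/(2A)$, then $\log(x/y)\ge A+1$, so $\ell\ge Ax\ge A(x-y)^2$. This proves the claim.

Suppose first that $\max_u\pi_j(u)\le y_0$. The vector $\mu_j$ vanishes wherever $\pi_j$ does, so the claim gives $\mathrm{KL}(\mu_j\|\pi_j)\ge A|\mu_j-\pi_j|^2$. Because $|\mu_j-\pi_0|^2\le2|\mu_j-\pi_j|^2+2|\pi_j-\pi_0|^2$, term $j$ of (A.2) is at most $A|\pi_j-\pi_0|^2$.

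Suppose instead that $\max_u\pi_j(u)>y_0$. For $n\ge2/y_0$ we have $|\pi_j-\pi_0|^2\ge y_0^2/4$. Since $|\mu_j-\pi_0|^2\le1$, term $j$ is at most $A/2\le(2A/y_0^2)|\pi_j-\pi_0|^2$.

Hence (2.1) holds with $C_\rho=2A/y_0^2$.

Each coordinate has law $\bar P$ under $\mathbb P_m$, so $n^{-1}\sum_j\chi(w_j)$ has mean $m\bar\chi/n$. Apply (2.1) where this sum is at most $x$, and Markov's inequality elsewhere. This gives (2.2). ∎

**Proof of the full-sample claim in Remark 2.1.** We may take $\epsilon<1$. Write $P_u=\epsilon\bar P+(1-\epsilon)P_u'$. The laws $P_u'$ also average to $\bar P$, and their function $\chi$ is $(1-\epsilon)^{-2}$ times the original one.

In the shuffled sample, each position independently holds a fresh draw from $\bar P$ with probability $\epsilon$. Given the set of such positions, the others form a sample without replacement from the laws $P_u'$. By Hoeffding's inequality there are at most $(1-\epsilon/2)n$ of the latter, except with probability $e^{-\epsilon^2n/2}$. Apply (2.1) to them with $\rho=1-\epsilon/2$, and then use Markov's inequality as before. ∎

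**Proof of Lemma 2.1.** In $L^2(P)$, write

$$dP_{it}/dP-1=A_i+G_t+R_{it},\qquad A_i=dP_{i\cdot}/dP-1,\quad G_t=dP_{\cdot t}/dP-1 .$$

The three norms are at most $\sqrt{\kappa_\alpha}$, $\sqrt{\kappa_\gamma}$ and $3\sqrt\kappa$. The $A_i$ are i.i.d. and centered. The remainder $R_{it}$ is centered given $\alpha_i$, and also given the whole time sequence. Remainders from different units are therefore orthogonal.

For a centered Hilbert-valued function $f$ with norm at most $b$, the definition of $\beta(l)$ gives

$$|\mathrm E\langle f(\gamma_t),f(\gamma_{t+l})\rangle|\le2b^2\beta(l). \tag{A.3}$$

Apply this to $G_t$, and to $R_{it}$ given $\alpha_i$. The averages of $A_i$, $G_t$ and $R_{it}$ then have mean squared norms at most $\kappa_\alpha/N$, $C\kappa_\gamma/T$ and $C\kappa/(NT)$. ∎

**Lemma A.1.** *In the setting of Section 4, let $\bar P^{(j)}$ be the average of $P_{it}$ over block $j$, and put $H_N^{(j)}=\sqrt N(d\bar P^{(j)}/dP-1)$. Then $(H_N^{(j)})_{j\le q}\Rightarrow\sqrt q\,(\mathbb H_j)_{j\le q}$, where the $\mathbb H_j$ are independent copies of $\mathbb H$.*

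*Proof.* Use the decomposition above. The contribution of $R_{it}$ is $O_P(T^{-1/2})$. The sums of $A_i$ over the $q$ groups are independent and obey the i.i.d. central limit theorem in Hilbert space.

For the $G_t$, recall that a bounded stationary real sequence with summable mixing coefficients is asymptotically normal with its long-run variance (Ibragimov, 1962). This gives convergence of all one-dimensional projections. Let $\Pi_k$ project onto the span of all but the first $k$ vectors of an orthonormal basis. By (A.3) and the Cauchy–Schwarz inequality,

$$\sup_T\ \mathrm E\Big\|T^{-1/2}\sum_{t\le T}\Pi_kG_t\Big\|^2\le2\sum_{l\ge0}\min\big\{\mathrm E\|\Pi_kG_1\|^2,\ 2\kappa_\gamma\beta(l)\big\},$$

where $\beta(0)=1$. The right side tends to zero as $k\to\infty$, which gives tightness.

Deleting the last $\lceil\log^2T\rceil$ periods of each segment changes the normalized sums by $o(1)$. It leaves their joint law within total variation distance $q\beta(\lceil\log^2T\rceil)\to0$ of a product. The unit and time sums are independent.

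Finally, $\langle A_i,\varphi\rangle$ and $\langle G_t,\varphi\rangle$ are the centered conditional means of $\varph(W_{it})$ given $\alpha_i$ and given $\gamma_t$. This identifies the limiting variance as $q\sigma^2(\varphi)$. ∎

### A.2 Proofs for Section 3

**Lemma A.2.** *Let $Q\ll P$, $r=dQ/dP$ and $d_Q=\|r-1\|_P$.*

*(i) For bounded $f$, $\big|\|f\|_Q-\|f\|_P\big|\le\|f(r-1)\|_P$.*

*(ii) For any $g$ with values in $[-1,1]$, $\big|\|g-g_Q\|_Q-\|g-g_0\|_P\big|\le6d_Q$.*

*Proof.* Part (i) follows from the triangle inequality and $|\sqrt r-1|\le|r-1|$. For (ii), put $u=g_Q-g_0$, so that $|u|\le2$. Since $\int uV\,dP=0$ and $|V|\le2$,

$$\|u\|_Q^2=\int uV(r-1)\,dP\le2\|u\|_P\,d_Q\le2(\|u\|_Q+2d_Q)\,d_Q .$$

Hence $\|u\|_Q\le4d_Q$. Now apply (i) to $g-g_0$. ∎

**Proof of Theorem 3.1.** Fix $\eta\in(0,1)$ and condition on the effects. Take $x=\kappa m/(n\eta)$ in (2.2), so that its last term is at most $\eta$.

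Under (a), $x$ is bounded. For a large enough constant $C'$, the event $\|\hat g-g_{\bar P}\|_{\bar P}^2>C'(b_{\bar P}^2+\epsilon_m^2)$ eventually has $\bar P^m$-probability at most $\eta e^{-C_\rho x}$.

Under (b), the event in the assumption has $\bar P^m$-probability at most $\eta e^{-C_\rho x}$ when $y=C_\rho x+\log(C_0/\eta)$. Here $y/m=O(\kappa/n+1/m)$.

In both cases the event has probability at most $2\eta$ in the panel. Therefore

$$\|\hat g-g_{\bar P}\|_{\bar P}^2=O_P(b_{\bar P}^2+\epsilon_m^2+\kappa/n).$$

Lemma A.2(ii) gives $b_{\bar P}\le b_P+6d_{\bar P}$ and $\|\hat g-g_0\|_P\le\|\hat g-g_{\bar P}\|_{\bar P}+6d_{\bar P}$. Lemma 2.1 gives $d_{\bar P}^2=O_P(\Delta)$. ∎

**Proof of Corollary 3.1.** For fixed $g$ with values in $[-1,1]$, let $\xi_g=(Y-g)^2-(Y-g_Q)^2$. Under $Q$ we have $|\xi_g|\le4$, $\mathrm E\xi_g=\|g-g_Q\|_Q^2$ and $\mathrm E\xi_g^2\le16\,\mathrm E\xi_g$.

Take $M$ fixed functions and $m'$ i.i.d. observations, and let $\bar\xi_g$ be the sample mean. By Bernstein's inequality and a union bound, with probability at least $1-e^{-y}$ all $M$ functions satisfy

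$$\big|\bar\xi_g-\|g-g_Q\|_Q^2\big|\le\tfrac12\|g-g_Q\|_Q^2+C\{\log(2M)+y\}/m'. \tag{A.4}$$

This proves example 1 of Section 3.

Put $\mathcal E_j(Q)^2=K^{-1}\sum_k\|\hat g_{jk}-g_Q\|_Q^2$. Apply (A.4) to each validation fold, conditional on the other folds. With $Q^m$-probability at least $1-Ke^{-y}$,

$$\mathcal E_{\hat j}(Q)^2\le3\min_j\mathcal E_j(Q)^2+C\{\log(2M)+y\}/m .$$

Transfer this event to the panel with $Q=\bar P$, as in case (b) above. Lemma A.2(ii) gives $|\mathcal E_j(\bar P)-\mathcal E_j(P)|\le6d_{\bar P}$ for every $j$. Convexity gives $\|\hat g_{\rm CV}-g_0\|_P\le\mathcal E_{\hat j}(P)$. Lemma 2.1 completes the proof. ∎

The next lemma is an i.i.d. result, and its proof is the argument of van de Geer (2008).

**Lemma A.3.** *In example 3 of Section 3, let $\hat\zeta$ minimize the mean squared residual plus $\lambda\|\zeta\|_1$ over the feasible set. If the constant in $\lambda$ is large enough, then for every $Q\in\mathcal Q$,*

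$$\|f'\hat\zeta-g_Q\|_Q^2\le4b_Q^2+12s\lambda^2/\phi$$

*with $Q^m$-probability at least $1-1/p$.*

*Proof.* Let $\zeta^*$ attain $b_Q$, and put $R=(4b_Q^2+12s\lambda^2/\phi)/\lambda$. The loss is 4-Lipschitz in the prediction on the feasible set. Consider the centered empirical difference in loss between $\zeta$ and $\zeta^*$, over feasible $\zeta$ with $\|\zeta-\zeta^*\|_1\le R$. By symmetrization, contraction and the bounded differences inequality, its supremum is at most $CR\sqrt{\log(2p)/m}\le\lambda R/8$ with probability at least $1-1/p$.

Let $\tilde\zeta$ be the point on the segment from $\zeta^*$ to $\hat\zeta$ whose $\ell_1$ distance from $\zeta^*$ is $\min(R,\|\hat\zeta-\zeta^*\|_1)$. Put $u=\tilde\zeta-\zeta^*$ and $e=\|f'\tilde\zeta-g_Q\|_Q$. By convexity the penalized criterion is no larger at $\tilde\zeta$ than at $\zeta^*$. Hence

$$e^2+\lambda\|u\|_1\le b_Q^2+\lambda R/8+2\lambda\sqrt s\,\|u\|_2 .$$

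The eigenvalue bound passes to mixtures, so $\sqrt\phi\,\|u\|_2\le e+b_Q$. It follows that

$$\tfrac12e^2+\lambda\|u\|_1\le\tfrac32b_Q^2+4s\lambda^2/\phi+\lambda R/8\le\lambda R/2 .$$

Thus $\|u\|_1<R$, so $\tilde\zeta=\hat\zeta$, and $e^2\le\lambda R$. ∎

**Proof of Theorem 3.2.** For the upper bound, take $m=\lfloor NT/2\rfloor$. The Hölder ball has a net of radius $m^{-\nu/(2\nu+d)}$ in supremum norm with log-cardinality $O(m^{d/(2\nu+d)})$. Least squares over this net satisfies LRN(b). Apply Theorem 3.1, whose constants are uniform over $\mathcal P(\kappa)$.

For the lower bound, suppose $N\le T$. Otherwise exchange the roles of units and periods and take the time effects to be i.i.d. Divide $[0,1]^d$ into $k=\lfloor(\kappa/3)^{1/d}\rfloor^d\asymp\kappa$ equal cubes. Let $\varphi_j$ be the rescaling to cube $j$ of a fixed smooth bump with values in $[0,1]$. Put $a^2=c_*k/N$ for a small constant $c_*>0$.

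For $\omega\in\{\pm1\}^k$, construct a panel as follows.

- The unit effect is $\alpha_i=(j_i,\xi_i)$, where $j_i$ is uniform on $\{1,\dots,k\}$ and $\xi_i$ is a sign with conditional mean $2a\omega_{j_i}$.
- Given $\alpha_i$, the covariate $X_{it}$ is uniform on cube $j_i$.
- Given $\alpha_i$ and $X_{it}$, the response $Y_{it}$ is a sign with mean $\xi_i\varphi_{j_i}(X_{it})/2$.

Then $X$ is uniform and $g_0=g_\omega:=a\sum_j\omega_j\varphi_j$. The restriction on $\kappa$ gives $a\le\sqrt{c_*}\,k^{-\nu/d}$, so $g_\omega$ lies in the Hölder ball when $c_*$ is small. Also $P_{it}\le3kP\le\kappa P$.

The data depend on $\omega$ only through $\alpha_1,\dots,\alpha_N$. Laws whose indices differ in one coordinate therefore have divergence $\mathrm{KL}\le CNa^2/k=Cc_*$, and total variation distance at most $1/2$ for small $c_*$. By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), any estimator of $\omega$ has expected Hamming error at least $k/4$ at some $\omega$. The error is at most $k$, so it is at least $k/8$ with probability at least $1/8$.

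Estimate $\omega$ by the index of the $g_\omega$ nearest to $\hat g$. Since $\|g_\omega-g_{\omega'}\|_P^2$ is a constant times $a^2/k$ times the Hamming distance, we obtain $\|\hat g-g_0\|_P^2\ge a^2/C\asymp\kappa/N$ with probability at least $1/8$.

For the other term, draw $(j,\xi)$ afresh in every cell. The panel is then i.i.d. and satisfies OV with constant one. The same argument applies with $NT$ in place of $N$ and $k\asymp(NT)^{d/(2\nu+d)}$. The larger of the two bounds is of order $\mathcal R$. ∎

### A.3 Proofs for Section 4

**Proof of Theorem 4.1.** For $Q\in\mathcal Q$, write $h_Q=\sqrt N(dQ/dP-1)$. For any compact $\mathcal K\subset L^2(P)$ and any $\eta>0$,

$$\sup_{Q\in\mathcal Q:\ h_Q\in\mathcal K}Q^m\big\{\|\sqrt N(S-\vartheta_0)-\dot\vartheta h_Q\|>\eta\big\}\to0 .$$

Indeed, otherwise a subsequence along which $h_Q$ converges would contradict Assumption LA.

Apply (2.2) within block $j$, conditional on the effects. For every $x>0$,

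$$\limsup\ \Pr\big\{\|\sqrt N(S^{(j)}-\vartheta_0)-\dot\vartheta H_N^{(j)}\|>\eta\big\}\le\sup_N\Pr\{H_N^{(j)}\notin\mathcal K\}+\kappa/x .$$

By Lemma A.1 the sequence $H_N^{(j)}$ is tight, so the right side can be made arbitrarily small. Hence $\sqrt N(S^{(j)}-\vartheta_0)=\dot\vartheta H_N^{(j)}+o_P(1)$. The result follows from Lemma A.1 and the continuous mapping theorem. ∎

**Proof of Theorem 4.2.** Let $Q_N$ and $h_N\to h$ be as in Assumption LA. I use the following fact, which holds by uniform integrability of $h_N^2$. If $|f_N|\le2$ and $\|f_N\|_P\to0$, then $\|f_Nh_N\|_P\to0$. The same is true of $\mathrm E[h_N\mid X]$ in place of $h_N$, and of random $f_N$ with convergence in probability.

By Lemma A.2(i), $\big|\|f_N\|_{Q_N}-\|f_N\|_P\big|\le\|f_Nh_N\|_P/\sqrt N$. If either norm tends to zero, so does the other, and the fact above makes the right side $o(N^{-1/2})$. Thus, for $|f_N|\le2$,

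$$\|f_N\|_P=o(N^{-1/2})\iff\|f_N\|_{Q_N}=o(N^{-1/2}), \tag{A.5}$$

and likewise in probability.

Put $u_N=g_{Q_N}-g_0$, set to zero where the $Q_N$-density of $X$ vanishes. Bayes' formula gives

$$\sqrt N\,u_N=\mathrm E[Vh_N\mid X]-u_N\,\mathrm E[h_N\mid X].$$

Since $|u_N|\le2$, the right side is bounded in $L^2(P)$, so $\|u_N\|_P\to0$. The last term then vanishes in $L^2(P)$, and $\sqrt N\,u_N\to\mathrm E[Vh\mid X]$.

Approximate this limit by functions $k$ from the dense set in (4.1). This shows that the $L^2(P)$ distance from $g_{Q_N}$ to $\mathcal G_m$ is $o(N^{-1/2})$. By (A.5), $b_{Q_N}=o(N^{-1/2})$. Assumption LRN now gives $\|\hat g-g_{Q_N}\|_{Q_N}=o_P(N^{-1/2})$, and (A.5) gives the same in $L^2(P)$. Therefore $\sqrt N(\hat g-g_0)\to\mathrm E[Vh\mid X]$ in probability, which is Assumption LA.

The variance formula follows from $\langle\mathbb G,k\rangle=\langle\mathbb H,kV\rangle$. ∎

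**Proof of Corollary 4.1.** By the delta method, the variables $\sqrt N\{\Phi(S^{(j)})-\Phi(\vartheta_0)\}$ converge jointly to i.i.d. centered normals with positive variance. This proves (i).

The vector $\sqrt N(\bar S-\vartheta_0,\Gamma_1,\dots,\Gamma_{q-1})$ converges to an orthogonal transformation of $(\mathbb G_1,\dots,\mathbb G_q)$. Its limit therefore consists of $q$ independent copies of $\mathbb G$. The variable $|\mathbb G|_*^2$ is a nonzero weighted sum of independent chi-squares, so it has a continuous law. The first of $q$ independent copies is the largest with probability $1/q$. This proves (ii). ∎

### A.4 Proof of Theorem 5.1

Overlap for $W$ implies overlap for its subvectors, by data processing. Each training set is a subsample with $\rho=1-1/K$. By Theorem 3.1, every fitted regression has $L^2(P)$ error $O_P(\delta)$. Note also that $\delta^2\ge\Delta\ge1/n$, and that $\theta_0$ is bounded.

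Let $\bar P_k$ be the average of $P_{it}$ over fold $k$. A fold is a simple random sample of cells, and $\|dP_{it}/dP\|_P^2\le\kappa$. Hence

$$\mathrm E\|d\bar P_k/dP-d\bar P/dP\|_P^2\le K\kappa/n .$$

With Lemma 2.1, this gives $d_{\bar P_k}=O_P(\delta)$.

Put $f_k=\psi(\cdot\,;\theta_0,\hat\eta_k)-\psi_0$, where $\hat\eta_k$ is fitted without fold $k$. This function is bounded, and $\|f_k\|_P=O_P(\delta)$. Write $\tilde\eta=\hat\eta_k-\eta$ for the estimation errors. The moment conditions give

$$\int f_k\,dP=\int\tilde\eta_Z(\tilde\eta_Y-\theta_0\tilde\eta_D)\,dP=O_P(\delta^2).$$

By the Cauchy–Schwarz inequality and Lemma A.2(i),

$$\Big|\int f_k\,d(\bar P_k-P)\Big|\le\|f_k\|_P\,d_{\bar P_k}=O_P(\delta^2),\qquad \|f_k\|_{\bar P_k}=O_P(\delta).$$

Condition on the effects, the partition, the training cells and the learners' seeds. The cells of fold $k$ are then independent with laws $P_{it}$. The fold average of $f_k$ has conditional mean $\int f_k\,d\bar P_k$ and conditional variance at most $K\|f_k\|_{\bar P_k}^2/n$. That average is therefore $O_P(\delta^2+\delta/\sqrt n)=O_P(\delta^2)$. By Markov's inequality, the fold average of $f_k^2$ is also $O_P(\delta^2)$.

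The same conditioning shows that $\mathbb E_{NT}[\psi_0]=O_P(\delta)$ and that

$$\hat J:=\mathbb E_{NT}[(Z-\hat\eta_Z)(D-\hat\eta_D)]=J+O_P(\delta).$$

The score is linear in $\theta$, so

$$\hat\theta-\theta_0=\hat J^{-1}\big\{\mathbb E_{NT}[\psi_0]+O_P(\delta^2)\big\}=J^{-1}\mathbb E_{NT}[\psi_0]+O_P(\delta^2).$$

It also follows that $\mathbb E_{NT}[(\hat\psi-\psi_0)^2]=O_P(\delta^2)$.

The Bartlett matrix is positive semidefinite, with row sums at most $B$. Hence $\hat\Omega^{1/2}$ is a seminorm, and $\hat\Omega(v)\le(1+BN/T)\,\mathbb E_{NT}[v^2]$. This gives

$$\big|\hat\Omega(\hat\psi)^{1/2}-\hat\Omega(\psi_0)^{1/2}\big|=O_P(\sqrt B\,\delta)=o_P(1).$$

Finally, in the setting of Section 4, conditional independence of the cells gives $\sqrt N\,\mathbb E_{NT}[\psi_0]=\langle H_N^{(1)},\psi_0\rangle+O_P(T^{-1/2})$ with $q=1$. Lemma A.1 then gives the normal limit. ∎
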